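\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}

\newcommand{\ini}{\operatorname{in}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\pd}{\partial}
\newcommand{\PP}{\mathbf{P}}

\begin{document}

\title{The Hilbert function of an algebra generated by general forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be spanned by $u$ general forms of degree $d$ in $n$ variables.
Boij and Conca asked for the dimension of the space $W^j$ spanned by the
products of $j$ of these forms. We show that for $u \geq j^{n+2}$ the products
are either linearly independent or span all forms of degree $jd$. This gives
the whole Hilbert function of the algebra generated by $W$ as soon as
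$u \geq (2+\log_2 d)^{n+2}$. Both statements hold in every graded quotient of
the polynomial ring. For $j=2$ and $n,d\geq 3$ we answer the question for all
$u$, apart from eight pairs $(n,d)$.

\vskip 4mm
\noindent {\it 2020 Math. Subj. Class.:} 13D40, 13P10, 14N05
\end{abstract}

\maketitle

\section*{Introduction}

Fr\"oberg's conjecture \cite{Fr} predicts the Hilbert function of the ideal
generated by general forms. Boij and Conca \cite{BC} posed the corresponding
problem for the {\it subalgebra} which the forms generate.

Let $S = k[x_1,\ldots,x_n]$ and let $R$ be a quotient of $S$ by a homogeneous
ideal. For a subspace $W \subseteq R_d$ let $W^j \subseteq R_{jd}$ be the span
of the products of $j$ elements of $W$. If $W$ is spanned by $u$ elements, the
most one can hope for is
\begin{equation} \label{exp}
\dim W^j = \min \left\{ \binom{u+j-1}{j},\ \dim R_{jd} \right\}.
\end{equation}
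For $R=S$ and general $W$ this says that a general projection of the Veronese
variety to $\PP^{u-1}$ lies on the expected number of hypersurfaces of degree
$j$. For binary forms and $u \geq 4$ it is the maximal rank theorem for rational
curves, due to Hirschowitz \cite{Hi} in $\PP^3$ and to Ballico and Ellia in
higher dimension, see \cite{BE}. In more variables it can fail already for
$j=2$, as Boij and Conca found for eight quadrics in four variables. We know of
no published result giving \eqref{exp} for general $n$ in the range where its
two terms are close. Our result is the following.

\begin{mainthm}
Let $W \subseteq R_d$ be spanned by $u$ general elements. If
\[ u \geq j^{n+2}, \]
then $W^j$ has the dimension given by \eqref{exp}.
\end{mainthm}

The bound depends neither on $d$ nor on the ideal defining $R$. It has two
consequences, proved in section 5.
\begin{itemize}
\item[1.] If $u \geq (2+\log_2 d)^{n+2}$, then \eqref{exp} holds {\it for all}
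$j$. So for $R=S$ and fixed $n\geq 2$ the problem is solved for all but
$O((\log d)^{n+2})$ of the $\binom{d+n-1}{n-1}$ possible dimensions of $W$.
\item[2.] If $R=S$ and $d \geq j^{4j}n$, then \eqref{exp} holds {\it for all}
$u$.
\end{itemize}
For $R=S$ and $j=2$ we do better: \eqref{exp} holds for all $u$ whenever
$(\dim S_d)^2 > 8\dim S_{2d}$. This covers all $n,d \geq 3$ except eight pairs.
We do not solve the problem outside these ranges.

Since $W^j$ is the lowest graded piece of the $j$th power of the ideal
generated by $W$, the theorem also answers, in that degree, a question of
Fr\"oberg and Lundqvist \cite[section 2]{FL} on powers of generic ideals.

\vskip 2mm
The proof compares two estimates for one dimension. If \eqref{exp} fails, the
generators of a general $W$ satisfy a relation of degree $j$, and there is also
a nonzero functional $\phi$ on $R_{jd}$ vanishing on $W^j$. As $W$ varies these
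functionals sweep out a variety $Z$. Let $c$ be the rank of the pairing that
$\phi$ defines between $W^{j-1}$ and $R_d$.

We first {\it differentiate} with respect to the coefficients of the generators.
This device goes back to Terracini's lemma, and was used for spaces of forms by
Fl{\o}ystad \cite{Fl}, following Green. It shows that $\dim Z > cu/j$.

Next we view $\phi$ as the form $g \mapsto \phi(g^j)$ on $R_d$, and show that
the relation forces its singular locus to have codimension at most $jc$. This is
akin to the results of Beheshti and Riedl \cite{BR} on linear spaces in
hypersurfaces, and it uses a restriction to the diagonal as in Birch \cite{Bi}.

Finally, the tangent vectors to $Z$ give forms which vanish on a component of
this singular locus. Their initial monomials are sorted monomials in the sense
of Sturmfels \cite[chapter 14]{St}, and by counting them we get
$\dim Z \leq cj^{n+1}$. The unknown number $c$ cancels, and $u < j^{n+2}$.

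\vskip 2mm
Section 1 fixes the notation, and section 2 contains the count of initial
monomials. In section 3 we differentiate, and in section 4 we bound the singular
locus. Up to this point nothing is assumed about the size of $u$. Section 5
proves the Main Theorem and its consequences, section 6 treats $j=2$, and
section 7 gives two examples.

\vskip 2mm
The field $k$ is always algebraically closed of characteristic zero.

\section{Notation and standard facts}

\begin{para}
The cases $n=1$ and $j=1$ are trivial, so let $n,j \geq 2$ and $d \geq 1$. Put
\[ E = R_d, \qquad N = \dim E, \qquad M = \dim R_{jd}, \qquad
   P = k[y_1,\ldots,y_u]. \]
A point $f = (f_1,\ldots,f_u)$ of $E^u$ gives a linear map
\[ \mu_f : P_j \longrightarrow R_{jd}, \qquad Q \mapsto Q(f). \]
Formula \eqref{exp} says that $\mu_f$ is injective or surjective for general
$f$. We write $\pd_i Q$ for $\pd Q/\pd y_i$.
\end{para}

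\begin{para} \label{sing}
A functional $\phi \in R_{jd}^{\vee}$ defines the form $g \mapsto \phi(g^j)$ of
degree $j$ on $E$. By polarization the powers $g^j$ span $E^j = R_{jd}$, so this
form is nonzero when $\phi$ is. Its {\it singular locus} is the cone
\[ \Sigma_\phi = \{\, g \in E \mid \phi(g^{j-1}E) = 0 \,\}. \]
The dimension of a closed set always means the largest dimension of a component.
\end{para}

\begin{para} \label{init}
We use the following facts on initial monomials, see \cite[chapter 15]{Ei}. A
vector space of polynomials of dimension $t$ has exactly $t$ initial monomials.
For a monomial order refining the degree, a proper ideal and its initial ideal
have the same codimension. A monomial ideal of codimension $s$ lies in an ideal
generated by $s$ variables. If some polynomials have a nonempty zero set of
dimension $p$, then their parts of highest degree have a zero set of dimension
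at least $p$.
\end{para}

\begin{para} \label{smooth}
We also use generic smoothness: a dominant morphism $X \to Z$ of irreducible
varieties restricts to a smooth morphism from a dense open subset of $X$ to the
smooth locus of $Z$. On this subset it is surjective on tangent spaces.
\end{para}

\section{The initial monomials of a power}

\begin{para}
Introduce a variable $z_m$ for each monomial $m \in S_d$, and expand
\[ \Big( \sum_m z_m m \Big)^j = \sum_w \gamma_w(z)\, w, \]
where $w$ runs through the monomials of $S_{jd}$. The monomials occurring in
$\gamma_w$ are the $z_{m_1}\cdots z_{m_j}$ with $m_1 \cdots m_j = w$. In
particular different $\gamma_w$ have no monomial in common.

For a monomial $m$ of $S$ and $0 \leq i \leq n$ let $a_i(m)$ be its degree in
$x_1,\ldots,x_i$. Give $z_m$ the weight
\[ \sum_{0 \leq i < l \leq n} (a_l(m) - a_i(m))^2. \]
Order the monomials in the $z_m$ first by degree, then by letting the one of
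smaller weight be the larger, and then lexicographically.
\end{para}

\begin{lemma} \label{sort}
For a monomial $w \in S_{jd}$ and $0 \leq r < j$ let $w_r \in S_d$ be the
monomial with
\[ a_i(w_r) = \left\lfloor \frac{a_i(w)+r}{j} \right\rfloor,
   \qquad 0 \leq i \leq n. \]
Then $\ini(\gamma_w) = z_{w_0}\cdots z_{w_{j-1}}$. A given variable $z_m$
divides $\ini(\gamma_w)$ for at most $j^n$ monomials $w$.
\end{lemma}

\begin{proof}
The displayed numbers increase weakly with $i$ from $0$ to $d$, so $w_r$ exists.
Their sum over $r$ is $a_i(w)$, so $w_0\cdots w_{j-1} = w$.

Among $j$ integers with a given sum, the sum of the squares is least exactly
when any two of them differ by at most one. The number $a_l(w_r)-a_i(w_r)$ is
$(a_l(w)-a_i(w))/j$ rounded up or down. Hence the factorization
$w_0\cdots w_{j-1}$ minimizes the contribution of every pair $i<l$ to the
weight.

Any factorization $m_0\cdots m_{j-1}$ of least weight must then do the same. For
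two of its factors $m,m'$ the difference $a_i(m)-a_i(m')$ therefore cannot be
positive for one $i$ and negative for another. So we may number the factors such
that $a_i(m_0) \leq \cdots \leq a_i(m_{j-1})$ for all $i$. These $j$ numbers have
sum $a_i(w)$, and they differ by at most one, as is seen from the pair $(0,i)$.
Thus $m_r = w_r$.

If $m = w_r$, there are $j$ choices for $r$, and then at most $j$ choices for
each of $a_1(w),\ldots,a_{n-1}(w)$. These numbers determine $w$.
\end{proof}

\begin{prop} \label{count}
Let $Y \subseteq E$ be a nonempty locally closed subset of codimension $s$. Let
$T \subseteq R_{jd}^{\vee}$ be a subspace such that $\psi(g^j) = 0$ for all
$\psi \in T$ and $g \in Y$. Then $\dim T \leq sj^n$.
\end{prop}

\begin{proof}
Consider $T$ as a subspace of $S_{jd}^{\vee}$ and replace $Y$ by its inverse
image in $S_d$, which again has codimension $s$. The polynomials
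$\sum_w \psi(w)\gamma_w$ for $\psi \in T$ form a space of dimension $\dim T$
inside the ideal of $Y$. Each of its $\dim T$ initial monomials is of the form
$\ini(\gamma_w)$. By \ref{init} there are $s$ variables such that each of these
monomials is divisible by one of them. Now apply lemma \ref{sort}.
\end{proof}

\section{Derivatives of relations}

In this section and the next we assume that \eqref{exp} {\it fails}, so that for
general $f$ the map $\mu_f$ is neither injective nor surjective.

\begin{para}
Let $\Omega \subseteq E^u$ be the open set where $\mu_f$ has its largest rank,
and write this rank as $M-t$. Then $t \geq 1$. For $f \in \Omega$ let
$L_f \subseteq R_{jd}^{\vee}$ be the space of functionals vanishing on the image
of $\mu_f$. The set
\[ X = \{\, (f,\phi) \mid f \in \Omega,\ \phi \in L_f \,\} \]
is a vector bundle of rank $t$ over $\Omega$. So it is smooth and irreducible of
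dimension $uN+t$. Let $Z \subseteq R_{jd}^{\vee}$ be the closure of its image.

To a point $(f,\phi)$ of $X$ we attach two linear maps
\begin{align*}
\alpha &: P_{j-1} \longrightarrow E^{\vee}, &
   \alpha(A)(v) &= \phi(A(f)\,v), \\
D &: E^u \longrightarrow P_j^{\vee}, &
   D(g)(Q) &= \sum_{i=1}^u \phi(\pd_iQ(f)\, g_i).
\end{align*}
The transpose of $D$ sends $Q$ to $(\alpha(\pd_1Q),\ldots,\alpha(\pd_uQ))$.
Choose a dense open set $X^{\circ} \subseteq X$ on which $X \to Z$ is smooth as
in \ref{smooth}, and on which $\alpha$ has constant rank. Call this rank $c$.
\end{para}

\begin{lemma} \label{tangent}
The tangent space to $X$ at $(f,\phi)$ consists of the pairs
$(g,\psi) \in E^u \times R_{jd}^{\vee}$ such that
\begin{equation} \label{diff}
\psi(Q(f)) + D(g)(Q) = 0 \quad \text{for all } Q \in P_j.
\end{equation}
Every $g \in E^u$ occurs in such a pair.
\end{lemma}

\begin{proof}
Differentiating $\phi(Q(f)) = 0$ shows that tangent vectors satisfy
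\eqref{diff}. For given $g$ this equation determines $\psi$ up to an element of
$L_f$. So its solutions form a space of dimension at most $uN+t = \dim X$, which
must be the tangent space. The last statement holds since $X$ is a vector bundle
over $\Omega$.
\end{proof}

\begin{prop} \label{lower}
At a point of $X^{\circ}$ the following hold.
\begin{itemize}
\item[1.] $\dim Z = t + \rk D$.
\item[2.] $1 \leq c < \dim P_{j-1}$.
\item[3.] $\rk D \geq cu/j$.
\end{itemize}
\end{prop}

\begin{proof}
1. By lemma \ref{tangent} the tangent space to the fibre of $X^{\circ} \to Z$ is
$\ker D$. Hence $\dim Z = uN+t-\dim\ker D$.

2. Let $Q \in P_j$ be nonzero with $Q(f)=0$. Since every $g$ occurs in
\eqref{diff}, we get $D(g)(Q)=0$ for all $g$. Thus all $\pd_iQ$ lie in the kernel
of $\alpha$, and one of them is nonzero. So $c < \dim P_{j-1}$.

If $c=0$, then $D=0$ and $\dim Z=t$. The irreducible variety $Z$ then equals
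$L_f$ for every $f \in \Omega$. A nonzero $\phi \in Z$ would satisfy
$\phi(f_1^j)=0$ for general $f_1 \in E$, contrary to \ref{sing}.

3. Fix a monomial order on $P$. Exactly $c$ monomials of degree $j-1$ are not
initial monomials of $\ker\alpha$. Each has $u$ multiples of degree $j$, and a
monomial of degree $j$ has at most $j$ divisors of degree $j-1$. So together they
have at least $cu/j$ multiples of degree $j$.

Let $Q\neq 0$ be in the kernel of the transpose of $D$. If $y_i$ divides
$\ini(Q)$, then $\ini(Q)/y_i = \ini(\pd_iQ)$ is an initial monomial of
$\ker\alpha$. Hence $\ini(Q)$ is none of the multiples just counted, and the
kernel has codimension at least $cu/j$.
\end{proof}

From now on let $s$ be the codimension of $\Sigma_\phi$ in $E$ for general
$\phi \in Z$. A second differentiation connects $s$ with the dimension of $Z$.

\begin{lemma} \label{vanish}
There is a smooth point $\phi \in Z$ and a locally closed set
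$Y \subseteq \Sigma_\phi$, with both $Y$ and $\Sigma_\phi$ of codimension $s$ in
$E$, such that $\psi(g^j)=0$ for all $\psi \in T_\phi Z$ and $g \in Y$.
\end{lemma}

\begin{proof}
The closed set of pairs $(\phi,g) \in Z \times E$ with $g \in \Sigma_\phi$ has a
component of dimension $\dim Z+N-s$ which dominates $Z$. Take a dense open subset
of this component as in \ref{smooth}, and let $Y$ be its fibre over a general
$\phi \in Z$. Then $\dim Y = N-s$.

For $g \in Y$ any $\psi \in T_\phi Z$ lifts to a tangent vector $(\psi,g')$ of
the component at $(\phi,g)$. The function $\phi(g^j)$ vanishes on the component,
so
\[ \psi(g^j) + j\,\phi(g^{j-1}g') = 0. \]
The second term is zero because $g \in \Sigma_\phi$.
\end{proof}

\section{The singular locus}

The aim of this section is the following.

\begin{prop} \label{upper}
$s \leq jc$.
\end{prop}

Fix a general $\phi \in Z$. For an irreducible locally closed set
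$F \subseteq E^u$ let $F_i$ be the closure of its projection to the first $i$
factors, with $F_0$ a point, and put
\[ e_i = N - \dim F_i + \dim F_{i-1}. \]
Thus $e_i \geq 0$ is the codimension in $E$ of a general fibre of
$F_i \to F_{i-1}$.

\begin{lemma} \label{family}
There is a nonzero $A \in P_{j-1}$ and an irreducible locally closed set
$F \subseteq E^u$ such that $\phi(A(f)E)=0$ for all $f \in F$, and such that
$\sum_{i \in I} e_i \leq jc$ for every set $I$ of at most $j-1$ indices.
\end{lemma}

\begin{proof}
Let $G \subseteq E^u$ be a component of the fibre of $X^{\circ} \to Z$ over
$\phi$. It is smooth. By proposition \ref{lower} we may choose a subspace
$B \subseteq P_{j-1}$ of dimension $c+1$. At every $f \in G$ the kernel of
$\alpha$ contains a nonzero element of $B$. Hence
\[ \{\, (f,[A]) \in G \times \PP(B) \mid \phi(A(f)E) = 0 \,\} \]
has dimension at least $\dim G$. Since $\dim\PP(B)=c$, its fibre over some $[A]$
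has a component $F$ of codimension at most $c$ in $G$.

Let $f$ be a general point of $F$ and let $E_1 \subseteq E$ be the subspace
annihilated by the image of $\alpha$. It has codimension $c$, and
$E_1^u \subseteq \ker D = T_fG$. So $T' = T_fF \cap E_1^u$ has codimension at most
$c$ in $E_1^u$.

For a subspace $T \subseteq E^u$ write
\[ T[i] = \{\, g_i \mid g \in T,\ g_1 = \cdots = g_{i-1} = 0 \,\} \subseteq E. \]
The projection of $T$ to the first $i$ factors has dimension
$\sum_{l \leq i}\dim T[l]$. Applying \ref{smooth} to the maps $F \to F_i$ we get
$\dim (T_fF)[i] = N-e_i$. Also $\dim T'[i] = N-c-\epsilon_i$, where
$\epsilon_i \geq 0$ and $\sum_i \epsilon_i \leq c$. Since $T' \subseteq T_fF$ we
have $e_i \leq c+\epsilon_i$, and so $\sum_{i\in I} e_i \leq (j-1)c+c$.
\end{proof}

We now eliminate the variables of $A$ one at a time.

\begin{lemma} \label{descent}
Let $F \subseteq E^u$ be irreducible and locally closed, and let
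$0 \leq i \leq u$ and $0 \leq a \leq j-1$. Let $A \in k[y_1,\ldots,y_i]$ be a
nonzero form of degree $j-1-a$. Suppose that for general $f \in F_i$ the set
\[ C(A,f) = \{\, g \in E \mid \phi(A(f)\,g^aE) = 0 \,\} \]
is nonempty of codimension at most $\sigma$. Then
$s \leq \sigma + \sum_{l \in I} e_l$ for some set $I \subseteq \{1,\ldots,i\}$
with at most $\deg A$ elements.
\end{lemma}

\begin{proof}
We use induction on $i$. If $A$ is constant, as it is when $i=0$, then
$C(A,f) = \Sigma_\phi$ and we take $I$ empty. If $A$ does not involve $y_i$, the
hypothesis holds with $i-1$ in place of $i$. Otherwise write
\[ A = y_i^bA' + \text{terms of lower degree in } y_i, \]
where $b \geq 1$ and $A' \in k[y_1,\ldots,y_{i-1}]$ is nonzero.

Let $f' \in F_{i-1}$ be general. The hypothesis applies to $(f',v)$ for all $v$
in a subset of $E$ of dimension $N-e_i$. Therefore the equations
\[ \phi(A(f',v)\,g^ah) = 0, \qquad h \in E, \]
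define a nonempty set of pairs $(v,g)\in E\times E$ of dimension at least
$2N-e_i-\sigma$. As polynomials in $(v,g)$ they have degree at most $a+b$, and
their parts of degree $a+b$ are
\[ \phi(A'(f')\,v^bg^ah), \qquad h \in E. \]
By \ref{init} these define a cone of dimension at least $2N-e_i-\sigma$. Every
component of the cone contains the origin, so the cone meets the diagonal $v=g$
in dimension at least $N-e_i-\sigma$. This intersection is $C(A',f')$, formed
with the exponent $a+b$. We conclude by the induction hypothesis for $A'$ and
$\sigma+e_i$, since $\deg A' < \deg A$.
\end{proof}

\begin{proof}[Proof of proposition \ref{upper}]
Take $A$ and $F$ from lemma \ref{family}. For $a=0$ and $f\in F$ we have
$C(A,f)=E$. So lemma \ref{descent} applies with $i=u$ and $\sigma=0$.
\end{proof}

\section{The case when $u \geq j^{n+2}$}

\begin{proof}[Proof of the Main Theorem]
Suppose \eqref{exp} fails. Proposition \ref{lower} gives $\dim Z > cu/j$ and
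$c \geq 1$. Lemma \ref{vanish} and proposition \ref{count} give
$\dim Z \leq sj^n$. By proposition \ref{upper} we obtain
\[ cu/j < \dim Z \leq sj^n \leq cj^{n+1}. \]
Hence $u < j^{n+2}$.
\end{proof}

\begin{cor}
If $u \geq (2+\log_2 d)^{n+2}$ and $W$ is general, then \eqref{exp} holds for
all $j$.
\end{cor}

\begin{proof}
Let $J = 2+\lfloor\log_2 d\rfloor$. The Main Theorem applies to all $j \leq J$.
Since $J^{J-1} \geq 2^{J-1} > d$ we have $J^J \geq Jd+1$, and so
\[ \binom{u+J-1}{J} \geq (u/J)^J \geq J^{J(n+1)} \geq (Jd+1)^{n-1}
   \geq \dim R_{Jd}. \]
Thus $W^J = R_{Jd}$. The ideal generated by $W$ then contains everything of
degree at least $Jd$. Hence $R_{(j+1)d} = W\cdot R_{jd}$ for $j \geq J$, and by
induction $W^j = R_{jd}$ for all $j \geq J$.
\end{proof}

\begin{cor}
Let $R=S$ and $d \geq j^{4j}n$. Then \eqref{exp} holds for every $u$ and general
$W$.
\end{cor}

\begin{proof}
Let $u_0 = j^{n+2}$. As $n+2 \leq 4(n-1)$ we have
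\[ \binom{u_0+j-1}{j} \leq u_0^j \leq j^{4j(n-1)}
   \leq \Big(\frac{jd}{n-1}\Big)^{n-1} \leq \dim S_{jd}. \]
By the Main Theorem the general $\mu_f$ is injective for $u=u_0$. It is then also
injective for smaller $u$, and larger $u$ are covered by the Main Theorem.
\end{proof}

\begin{para}
If $R$ is Cohen--Macaulay of Krull dimension $q \geq 1$ and multiplicity $\nu$,
the Main Theorem also holds under the hypothesis $u \geq \nu j^{q+2}$. To see
this, write $R = S/\mathfrak a$ in general coordinates and use the reverse
lexicographic order. By flat degeneration and semicontinuity of rank it is enough
to treat $S/\ini(\mathfrak a)$. The generators of $\ini(\mathfrak a)$ involve only
$x_1,\ldots,x_{n-q}$ by \cite[theorem 15.13]{Ei}, and exactly $\nu$ monomials in
these variables lie outside it. Only monomials $w \notin \ini(\mathfrak a)$ now
occur in the proof of proposition \ref{count}. For these there are at most $\nu$
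choices of $(a_1(w),\ldots,a_{n-q}(w))$. So the bound $j^n$ of lemma \ref{sort}
may be replaced by $\nu j^q$ throughout.
\end{para}

\section{The case when $j=2$}

In this section $R=S$ and $j=2$, so $N = \dim S_d$ and $M = \dim S_{2d}$. The
singular locus is now a linear space, and both estimates for $\dim Z$ can be
sharpened. We prove the following.

\begin{theorem} \label{two}
If $N^2 > 8M$, then for every $u$ a general $W$ satisfies
\[ \dim W^2 = \min\left\{\binom{u+1}{2},\ M\right\}. \]
\end{theorem}

The least dimension of the square of a space of forms is studied in \cite{BC} and
\cite{Vi}. A simple bound is enough for us.

\begin{lemma} \label{square}
Every subspace $K \subseteq S_d$ satisfies $\dim K^2 \geq M(\dim K/N)^2$.
\end{lemma}

\begin{proof}
Let $H$ be the set of initial monomials of $K$. The elements of $H\cdot H$ are
initial monomials of $K^2$. For a monomial $m$ of degree $e$ let $p_m(\xi)$ be the
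corresponding term in the expansion of $(\xi_1+\cdots+\xi_n)^e$. On the real
simplex $\xi_i \geq 0$, $\sum\xi_i=1$, its mean value is $1/\dim S_e$, by
Dirichlet's integral. Since $p_w = \sum_{mm'=w}p_mp_{m'}$, with $m$ and $m'$ of
degree $d$, we have on the simplex
\[ \Big(\sum_{m \in H}p_m\Big)^2 \leq \sum_{w \in H\cdot H}p_w. \]
Taking mean values and using the Cauchy--Schwarz inequality gives
$(|H|/N)^2 \leq |H\cdot H|/M$.
\end{proof}

\begin{proof}[Proof of theorem \ref{two}]
Let $\rho$ be the positive real number with $\rho(\rho+1)/2=M$. The hypothesis
says that $N \geq 2\rho+1$. It is enough to treat $u=\lfloor\rho\rfloor$ and
$u=\lceil\rho\rceil$. Suppose the statement fails for one of these. Then
$1 \leq c \leq u-1 < \rho$ by proposition \ref{lower}.

The kernel of the transpose of $D$ consists of the quadrics in the $u-c$
independent linear forms spanning $\ker\alpha$. Therefore
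\[ \dim Z = t+\binom{u+1}{2}-\binom{u-c+1}{2} = t+cu-\binom{c}{2}. \]
Take $\phi$ and $Y$ from lemma \ref{vanish}, and let $K=\Sigma_\phi$. Then $Y$ is
dense in the linear space $K$, so $T_\phi Z$ annihilates $K^2$. Hence
\[ \dim K^2 \leq M-t-cu+\binom{c}{2}. \]
We claim that the right side is less than $(\rho-c)(\rho-c+1)/2$. For
$u \geq \rho$ this follows from $t>0$. For $u \leq \rho$ we use
$M-t < \binom{u+1}{2}$, which makes it less than $\binom{u-c+1}{2}$. By the
inequality of the arithmetic and geometric means we now get
\[ \frac{\dim K^2}{M} < \Big(1-\frac{c}{\rho}\Big)\Big(1-\frac{c}{\rho+1}\Big)
   \leq \Big(1-\frac{2c}{2\rho+1}\Big)^2 \leq \Big(1-\frac{2c}{N}\Big)^2. \]
But $\dim K \geq N-2c > 0$ by proposition \ref{upper}. This contradicts lemma
\ref{square}.
\end{proof}

\begin{para}
The ratio
\[ \frac{N^2}{M} = \prod_{i=1}^{n-1}\Big(1+\frac{d^2}{i(2d+i)}\Big) \]
increases with both $n$ and $d$. For $(n,d) = (8,3)$, $(5,4)$, $(4,5)$, $(3,6)$ we
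have $(N,M) = (120,1716)$, $(70,495)$, $(56,286)$, $(28,91)$, and in each case the
ratio exceeds $8$. So theorem \ref{two} covers all $n,d \geq 3$ except
\[ (n,d) = (3,3),\ (4,3),\ (5,3),\ (6,3),\ (7,3),\ (3,4),\ (4,4),\ (3,5). \]
Each of these is a finite question about the generic rank of at most two
matrices. We have not carried out these computations. For $d=2$ the ratio is
less than $6$, and theorem \ref{two} does not apply.
\end{para}

\section{Two examples}

Let $W$ be spanned by $243=3^5$ general ternary forms of degree $d$. There are
\[ \binom{245}{3} = 2421090 \]
products of three of the forms. For $d \leq 732$ we have
$\dim S_{3d} \leq 2414503$, so by the Main Theorem the cube of the ideal
generated by $W$ is $(x_1,x_2,x_3)^{3d}$. For $d=733$ we have
$\dim S_{3d} = 2421100$. The products are then linearly independent, and they span
a subspace of codimension exactly $10$.

Some hypothesis on the parameters is needed, as the example of Boij and Conca
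shows. Let $W$ be spanned by eight general quadrics in four variables. Its
annihilator in $S_2^{\vee}$ is a general pencil of quadrics, which can be
diagonalized. In suitable coordinates $W$ therefore contains all $x_ix_l$ with
$i \neq l$. The equalities
\[ (x_1x_2)(x_3x_4) = (x_1x_3)(x_2x_4) = (x_1x_4)(x_2x_3) \]
give two independent relations among the $36$ products. Thus
$\dim W^2 \leq 34$, whereas \eqref{exp} predicts $35$.

\begin{thebibliography}{BR}

\bibitem[BE]{BE} E. Ballico and Ph. Ellia, {\it The maximal rank conjecture for
nonspecial curves in $\PP^n$}, Math. Z. {\bf 196} (1987), 355--367.

\bibitem[BR]{BR} R. Beheshti and E. Riedl, {\it Linear subspaces of
hypersurfaces}, Duke Math. J. {\bf 170} (2021), 2263--2288.

\bibitem[Bi]{Bi} B. J. Birch, {\it Forms in many variables}, Proc. Roy. Soc.
London Ser. A {\bf 265} (1962), 245--263.

\bibitem[BC]{BC} M. Boij and A. Conca, {\it On Fr\"oberg--Macaulay conjectures
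for algebras}, Rend. Istit. Mat. Univ. Trieste {\bf 50} (2018), 139--147.

\bibitem[Ei]{Ei} D. Eisenbud, {\it Commutative algebra with a view toward
algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[Fl]{Fl} G. Fl{\o}ystad, {\it A property deducible from the generic
initial ideal}, arXiv preprint, 1997.

\bibitem[Fr]{Fr} R. Fr\"oberg, {\it An inequality for Hilbert series of graded
algebras}, Math. Scand. {\bf 56} (1985), 117--144.

\bibitem[FL]{FL} R. Fr\"oberg and S. Lundqvist, {\it Extremal Hilbert series},
arXiv:1711.01232.

\bibitem[Hi]{Hi} A. Hirschowitz, {\it Sur la postulation g\'en\'erique des
courbes rationnelles}, Acta Math. {\bf 146} (1981), 209--230.

\bibitem[St]{St} B. Sturmfels, {\it Gr\"obner bases and convex polytopes},
University Lecture Series 8, American Mathematical Society, 1996.

\bibitem[Vi]{Vi} J. Vill, {\it Bounds on Hilbert functions with application to
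convexity}, arXiv:2304.02332.

\end{thebibliography}

\end{document}
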